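# A short proof of the large deviation principle for the 2D Boussinesq equations with highly degenerate noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Huang and Zhang proved a uniform large deviation principle for the occupation measures of the 2D Boussinesq equations forced on four temperature modes. We give a much shorter proof of their full theorem. We prove a Harnack inequality that is uniform in time, and then apply Fekete's lemma. The proof uses no multiplicative ergodic theorem, no Kifer criterion, no estimate on the Malliavin matrix, and no prior knowledge of ergodicity. Their multiplicative ergodic theorem follows as a by-product.

## 1. Results

Let $\nu_1,\nu_2>0$ and $g,\alpha_1,\dots,\alpha_4\neq0$. Let $H$ be the space of pairs $U=(\omega,\theta)$ of mean-zero $L^2$ functions on $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$, with
$$\|U\|^2=\mathfrak c\|\omega\|_{L^2}^2+\|\theta\|_{L^2}^2,\qquad \mathfrak c=\nu_1\nu_2/g^2,\qquad \|U\|_1=\|(-\Delta)^{1/2}U\|.$$
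Put $b(p,q)=\nabla^\perp\Delta^{-1}p\cdot\nabla q$. In vorticity–temperature form, the stochastic Boussinesq equations are
$$dU=F(U)\,dt+\Sigma\,dW,\tag{1}$$
where $W$ is a Brownian motion in $\mathbb R^4$ and
$$F(U)=\big(\nu_1\Delta\omega-b(\omega,\omega)+g\partial_1\theta,\ \nu_2\Delta\theta-b(\omega,\theta)\big),$$
$$\Sigma y=(0,\ \alpha_1y_1\cos x_1+\alpha_2y_2\sin x_1+\alpha_3y_3\cos x_2+\alpha_4y_4\sin x_2).$$

We write $P_t$ for the Markov semigroup, $\mu(f)=\int f\,d\mu$, and $\mathcal P(H)$ for the probability measures with the weak topology. The class $C_b^1$ consists of bounded, continuously Fréchet differentiable maps with bounded derivative. Set
$$L_t=\frac1t\int_0^t\delta_{U_s}ds,\qquad w_\gamma(u)=e^{\gamma\|u\|^2},\qquad \Lambda(\gamma,M)=\{\nu\in\mathcal P(H):\nu(w_\gamma)\le M\}.$$

**Theorem 1** ([WHZ, Theorem 2.4]). *There is a good rate function $I:\mathcal P(H)\to[0,\infty]$ such that the following hold for every $\Lambda=\Lambda(\gamma,M)$ with $\gamma>0$, $M\ge1$.*

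*(i) For closed $\mathcal F$ and open $\mathcal O$ in $\mathcal P(H)$,*
$$\limsup_{t\to\infty}\frac1t\log\sup_{\nu\in\Lambda}\mathbb P_\nu(L_t\in\mathcal F)\le-\inf_{\mathcal F}I,\qquad \liminf_{t\to\infty}\frac1t\log\inf_{\nu\in\Lambda}\mathbb P_\nu(L_t\in\mathcal O)\ge-\inf_{\mathcal O}I.$$

*(ii) Equation (1) has a unique invariant measure $\mu_*$, and this is the only zero of $I$.*

*(iii) For every $\varepsilon>0$ there is $\sigma_\varepsilon$, supported in $\{\|u\|\le\varepsilon\}$, with $0<I(\sigma_\varepsilon)<\infty$.*

*(iv) For $V\in C_b(H)$, the limit $Q(V)=\lim_t t^{-1}\log\mathbb E_\nu\exp\int_0^tV(U_s)ds$ exists uniformly over $\nu\in\Lambda$ and does not depend on $\nu,\gamma,M$. The function $Q$ is convex and $1$-Lipschitz, $Q(V+c)=Q(V)+c$ for $c\in\mathbb R$, and $I(\sigma)=\sup_{V\in C_b(H)}(\sigma(V)-Q(V))$.*

**The previous proof.** The only proof we know of is that of [WHZ]. It follows the method of [JNPS, MN, N], which [NPX] extended to degenerate noise. It starts from the quantitative Malliavin estimates of [FGRT], builds a control on an infinite time interval, and estimates its Skorokhod integral. It also establishes hyper-exponential recurrence, growth bounds and the existence of eigenmeasures. These are fed into an abstract multiplicative ergodic theorem. Finally, it proves uniqueness of equilibrium states and invokes a Kifer-type criterion.

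**What is new.** We replace that chain by one inequality. For $V\in C_b^1(H;\mathbb R^d)$ write $S_t=\int_0^tV(U_s)ds$.

**Theorem 2** (Harnack inequality). *For every such $V$ and all $\gamma>0$, $M\geq1$, there is $C$ such that*
$$\mathbb E_\nu e^{\varphi(S_t)}\le C\,\mathbb E_{\nu'}e^{\varphi(S_t)}$$
*for all $t\ge0$, all $\nu,\nu'\in\Lambda(\gamma,M)$ and all $1$-Lipschitz $\varphi:\mathbb R^d\to\mathbb R$.*

Feynman–Kac semigroups correspond to linear $\varphi$. Allowing nonlinear $\varphi$ costs almost nothing, and the choice $\varphi(z)=-|z-ty|$ gives both large deviation bounds directly (§5). Theorem 2 comes from Gaussian integration by parts on one unit of time (§4). It needs only a qualitative nondegeneracy statement, which we prove in full (§3).

Besides textbook results, we use two deterministic facts, both also used in [WHZ]: well-posedness and approximate controllability. No result of [WHZ] is used. Section 6, which is not needed for Theorem 1, recovers the other theorem of [WHZ].

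**Credit for ideas.**

- The subadditive method goes back to Ruelle and Lanford, and the use of concave Lipschitz test functions to Bryc; see [DZ, §4.4 and Ch. 6].
- Trading a variation of the initial state for a variation of the noise plus a small remainder is the method of Hairer and Mattingly [HM]. Normalising by a supremum follows [JNPS].
- Lemma 3 combines the quadratic variation argument of [MP] with the temperature bracket found in [FGRT].
- Compactness and dense range replace quantitative estimates in the coupling proofs of ergodicity and mixing in [KNS] (bounded noise) and [LLL, LL, LLS] (white noise). Lemma 4 is an $L^2$ form of that principle.

## 2. Standard facts

Let $\Omega=C_0([0,1];\mathbb R^4)$ carry Wiener measure, and let $\mathcal H\subset\Omega$ be the Cameron–Martin space.

**(A) Well-posedness** (see [FGRT, §2] and [KS, Ch. 2]). For $(u,\zeta)\in H\times\Omega$, the equation $U_t=u+\int_0^tF(U_s)ds+\Sigma\zeta_t$ has a unique solution $U_t=\Phi_t(u,\zeta)$ in $C([0,1];H)\cap L^2(0,1;H^1)$. By parabolic smoothing, $U$ is continuous on $(0,1]$ with values in $C^\infty$, and $\Phi_1$ maps bounded sets to relatively compact sets.

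The map $\Phi:H\times\Omega\to C([0,1];H)$ is $C^1$. This is the implicit function theorem, applied in $L^2_tH^1\cap H^1_tH^{-1}$ to the quadratic equation for $U-\Sigma\zeta$. The derivative $\phi$ in a direction $(\xi,h)\in H\times\mathcal H$ solves $\dot\phi=DF(U_t)\phi+\Sigma\dot h$ with $\phi_0=\xi$. If $J_{s,t}$ is the strongly continuous evolution family of $DF(U_t)$, then
$$\phi_1=J\xi+Ah,\qquad J=J_{0,1},\qquad Ah=\int_0^1J_{t,1}\Sigma\dot h_t\,dt.$$
The operator $J$ is compact, being the derivative of a compact map.

**(B) Approximate controllability** [GHM, Theorem 5.18]. For all $u,u'\in H$ and $r>0$ there is $\zeta\in\Omega$ with $\|\Phi_1(u,\zeta)-u'\|<r$.

Since $\Phi_1$ is continuous and Wiener measure has full support, every $P_1(u,\cdot)$ therefore has full support.

**Energy estimates.** These are the usual ones, and we include the proofs. Put
$$\kappa=\min(\nu_1,\nu_2),\qquad\rho=e^{-\kappa/2},\qquad\mathfrak B=\|\Sigma\|_{HS}^2,\qquad\eta_1=\kappa/(8\mathfrak B).$$
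The transport terms are orthogonal to $U$. The Young and Poincaré inequalities give $2\mathfrak cg\int\omega\,\partial_1\theta\le\mathfrak c\nu_1\|\nabla\omega\|_{L^2}^2+\nu_2\|\nabla\theta\|_{L^2}^2$. Hence
$$2\langle F(U),U\rangle\le-\kappa\|U\|_1^2.\tag{2}$$
In the same way, using Agmon's inequality for the velocity,
$$2\langle DF(U)\phi,\phi\rangle\le-\kappa\|\phi\|_1^2+C\|U\|_1\|\phi\|_1^{1/2}\|\phi\|^{3/2}\le2C_0\|U\|_1^{4/3}\|\phi\|^2.$$
By Gronwall's inequality,
$$\sup_{t\le1}\|\phi_t\|\le G\,(\|\xi\|+C\|h\|_{\mathcal H}),\qquad G:=\exp\Big(C_0\int_0^1\|U_s\|_1^{4/3}ds\Big)\ge1.\tag{3}$$

Let $0<\eta\le\eta_1$, $t\le1$ and $r_s=\eta\rho^{t-s}$ for $s\le t$. Consider
$$Y_s=\exp\Big(r_s\|U_s\|^2+\int_0^sr_\tau\big(\tfrac\kappa4\|U_\tau\|_1^2-\mathfrak B\big)d\tau\Big).$$
By Itô's formula and (2), its drift is at most $Y_sr_s(\frac\kappa2-\kappa+\frac\kappa4+2\mathfrak Br_s)\|U_s\|_1^2\le0$. So $Y$ is a supermartingale. Since $\mathfrak B\int_0^tr_s\,ds\le1/4$, we get, with $c_\eta=\eta\kappa\rho/4$,
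$$\mathbb E_u\Big[w_\eta(U_t)\exp\Big(c_\eta\int_0^t\|U_s\|_1^2ds\Big)\Big]\le e^{1/4}w_\eta(u)^{\rho^t}.\tag{4}$$

From now on $w=w_\eta$, where $\eta\in(0,\eta_1/2]$ is arbitrary. When working with $\Lambda(\gamma,M)$ we take $\eta\le\gamma$. Since $4/3<2$, estimate (4) with $2\eta$ in place of $\eta$ gives
$$\mathbb E_u[G^4w(U_1)^2]\le Cw(u)^{2\rho}.\tag{5}$$

Consequently, for every $\varepsilon>0$ there is a compact set $K_\varepsilon\subset H$ with
$$\mathbb E_u[G\,w(U_1);\,U_1\notin K_\varepsilon]\le\varepsilon w(u)\qquad\text{for all }u\in H.\tag{6}$$
Indeed, the left side is at most $Cw(u)^\rho\,\mathbb P_u(U_1\notin K_\varepsilon)^{1/2}$. As $\rho<1$, this proves (6) outside a ball $\{\|u\|\le R\}$, whatever $K_\varepsilon$ is. To cover the ball, let $K_\varepsilon$ be the closure of $\{\Phi_1(u,\zeta):\|u\|\le R,\ |\zeta|_\infty\le R'\}$ with $R'$ large.

## 3. Variations of the noise

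**Lemma 3.** *For every $u\in H$, the operator $A:\mathcal H\to H$ almost surely has dense range.*

*Proof.* Almost every path $\zeta$ has quadratic covariations $[\zeta^i,\zeta^j]_t=\delta_{ij}t$ along the dyadic partitions. Fix such a path. The rest of the proof is deterministic.

Let $\ell\in H^*$ vanish on the range of $A$, and put $\ell_t=\ell\circ J_{t,1}$. It suffices to show that $\ell_t=0$ for $0<t<1$, and then to let $t\uparrow1$. Complexify, and write $e_k=e^{ik\cdot x}$ for $k\in\mathbb Z^2\setminus\{0\}$. Then
$$b(e_k,e_j)=|k|^{-2}(k\wedge j)\,e_{j+k},\qquad k\wedge j=k_1j_2-k_2j_1.$$
The formula for $A$ gives $\ell_t(0,e_k)\equiv0$ for $|k|=1$.

Call a path of smooth mean-zero functions *regular* if it lies in $C^1((0,1);C^\infty)$. By (A), both components of $U-\Sigma\zeta$ are regular. In particular $\omega$ is regular, and hence so is $\dot\omega-g\partial_1\theta$. For regular $p,q$, Duhamel's formula shows that $\ell_t(p,q)$ is $C^1$, with
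$$\frac d{dt}\ell_t(p,q)=\ell_t\big((\dot p,\dot q)-DF(U)(p,q)\big),\tag{7}$$
where
$$DF(U)(p,q)=\big(\nu_1\Delta p-b(\omega,p)-b(p,\omega)+g\partial_1q,\ \nu_2\Delta q-b(\omega,q)-b(p,\theta)\big).$$
Every term in the last line is regular except $b(p,\theta)$. Writing $\simeq$ for equality up to a $C^1$ function of $t$, we obtain
$$\frac d{dt}\ell_t(p,q)\simeq\ell_t\big(\dot p,\ \dot q+b(p,\theta)\big).\tag{8}$$

We use the following observation. Let $R$ be a continuous linear map from smooth mean-zero functions to pairs of such functions.

$(*)$ *If $\ell_t(R\theta_t)\simeq0$, then $\ell_t(Re_k)\equiv0$ for $|k|=1$.*

Indeed, $\ell_t(R\theta_t)\simeq\sum_ic_i(t)\zeta^i_t$, where $c_1=\alpha_1\ell_t(R\cos x_1)$, and so on. The $c_i$ are $C^1$, so this sum has quadratic variation $\int\sum_i|c_i|^2dt$ on compact subintervals. A $C^1$ function has zero quadratic variation, so all $c_i$ vanish.

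*Temperature modes.* Suppose $\ell_t(0,e_j)\equiv0$. By (7),
$$\ell_t\big(g\partial_1e_j,\,-b(\omega,e_j)\big)\equiv0.\tag{9}$$
Differentiating again with (8) gives $\ell_t\big(0,\ b(\partial_1\theta,e_j)-b(\partial_1e_j,\theta)\big)\simeq0$. By $(*)$,
$$(k\wedge j)\big(k_1+j_1|j|^{-2}\big)\,\ell_t(0,e_{j+k})\equiv0\qquad(|k|=1).$$
The coefficient is nonzero for $k=(\pm1,0)$ if $j_2\neq0$, and for $k=(0,\pm1)$ if $j_1\ne0$. Starting from $j=(0,1)$, we reach every $(m,1)$, then every $(m,n)$ with $m\neq0$, and then every $(0,n)$ with $n\ne0$. Hence $\ell_t(0,\cdot)\equiv0$.

*Vorticity modes.* Now (9) gives $\ell_t(e_j,0)\equiv0$ whenever $j_1\ne0$. For such $j$, (7) gives $\ell_t(b(\omega,e_j)+b(e_j,\omega),0)\equiv0$. Then (8) gives
$$\ell_t\big(b(\partial_1\theta,e_j)+b(e_j,\partial_1\theta),\,0\big)\simeq0.$$
Apply $(*)$ with $k=(1,0)$ and $j=(-1,n)$, $n\ne0$. This yields $n(1-|j|^{-2})\,\ell_t(e_{(0,n)},0)\equiv0$, which covers the remaining modes. ∎

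Let $\mathcal S$ be the space of finite sums $v=\sum_i\chi_ih_i$ with $\chi_i\in C_b^1(\Omega)$ and $h_i\in\mathcal H$. For such a sum put
$$\partial_v=\sum_i\chi_i\partial_{h_i},\qquad\delta(v)=\sum_i\Big(\chi_i\int_0^1\dot h_i\cdot dW-\partial_{h_i}\chi_i\Big)\in L^2(\Omega).$$
One-dimensional Gaussian integration by parts along each $h_i$ gives
$$\mathbb E[\partial_v\Psi]=\mathbb E[\Psi\,\delta(v)]\tag{10}$$
whenever $\Psi\in C^1(\Omega)$ and $\Psi,\partial_{h_i}\Psi\in L^2$.

**Lemma 4.** *For every compact $K\subset H$ and $\varepsilon>0$ there is a finite set $\mathcal S_0\subset\mathcal S$ such that*
$$\min_{v\in\mathcal S_0}\mathbb E_u\|J\xi-Av\|^2<\varepsilon^2\qquad\text{for all }u\in K,\ \|\xi\|\le1.$$

*Proof.* Fix $u$, and suppose $Y\in L^2(\Omega;H)$ is orthogonal to every $\chi Ah$. Functions in $C^1_b(\Omega)$ determine finite signed measures. So, almost surely, $\langle Y,Ah\rangle=0$ for all $h$ in a countable dense subset of $\mathcal H$. By Lemma 3, $Y=0$. Thus $\{Av:v\in\mathcal S\}$ is dense in $L^2(\Omega;H)$, and the sets
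$$O_v=\{(u,\xi):\mathbb E_u\|J\xi-Av\|^2<\varepsilon^2\},\qquad v\in\mathcal S,$$
cover $K\times\{\|\xi\|\le1\}$.

Give the unit ball its weak topology, so that this product is compact and metrizable. For each path, $J\xi-Av$ is a norm-continuous function of $(u,\xi)$, because $\Phi_1$ is $C^1$ and $J$ is compact. By (3) and (5) it is bounded in $L^4$, so it is also continuous in $L^2$. Hence each $O_v$ is open, and finitely many of them cover. ∎

## 4. The Harnack inequality

Fix $V\in C_b^1(H;\mathbb R^d)$ and put $a=\sup|V|$. For $1$-Lipschitz $\varphi$ set
$$Z_t(u)=\mathbb E_ue^{\varphi(S_t)},\qquad N_n=\sup_H Z_n/w\in(0,\infty).$$
Deleting at most one unit of time from either end of the integral $S_t$ changes $\varphi(S_t)$ by at most $a$. Together with the Markov property, this gives
$$e^{-a}Z_t\le Z_{t+s}\le e^aZ_t\quad(0\le s\le1),\qquad e^{-2a}P_1Z_t\le Z_t\le e^{2a}P_1Z_t.\tag{11}$$

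**Proposition 5.** *There is $C=C(V,\eta)$ such that*
$$\big\|\nabla_u\mathbb E_u[e^{\varphi(S_n)}\psi(U_n)]\big\|\le CN_nw(u)$$
*for all integers $n\ge0$, all $u\in H$, and all $C^1$ functions $\varphi,\psi$ with $|\nabla\varphi|,|\psi|,\|\nabla\psi\|\le1$.*

Only $\psi=1$ is needed for Theorems 1 and 2.

*Proof.* No constant below depends on $n,\varphi$ or $\psi$. For $z\in\mathbb R^d$ let $f_n(u,z)=\mathbb E_u[e^{\varphi(z+S_n)}\psi(U_n)]$. Then
$$|f_n(u,z)|,\ |\nabla_zf_n(u,z)|\le e^{|z|}N_nw(u).\tag{12}$$
By the Markov property,
$$f_{n+1}(u,z)=\mathbb E_u\Psi,\qquad\Psi=f_n(U_1,z+S_1).$$
For $K\subset H$ define
$$D_n(K)=\sup_{u\in K,\ z\in\mathbb R^d}\frac{\|\nabla_uf_n(u,z)\|}{e^{|z|}N_nw(u)},\qquad D_n=D_n(H).$$

Clearly $f_0$ is $C^1$ and $D_0\le1$. Suppose $f_n$ is $C^1$ and $D_n<\infty$. Then $\Psi$ is $C^1$ in $(u,z,\zeta)$. By (3) and (12), $\Psi$ and its derivatives in $u$, in $z$ and along any $h\in\mathcal H$ are bounded by a multiple of $e^{|z|}Gw(U_1)$. By (5), this is bounded in $L^2$, locally uniformly in $(u,z)$. So we may differentiate under the expectation and use (10). In particular $f_{n+1}$ is $C^1$ and $D_{n+1}<\infty$.

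Let $\|\xi\|\le1$ and $v\in\mathcal S$. For each path, let $\phi$ be the derivative of $\Phi$ in the direction $(\xi,-v)$, so that $\phi_1=J\xi-Av$. By (10),
$$\begin{aligned}\partial_\xi f_{n+1}(u,z)&=\mathbb E_u[\partial_\xi\Psi-\partial_v\Psi+\Psi\delta(v)]\\&=\mathbb E_u\Big[\langle\nabla_uf_n,\phi_1\rangle+\nabla_zf_n\cdot\int_0^1DV(U_s)\phi_s\,ds+f_n\,\delta(v)\Big],\end{aligned}$$
where $f_n$ and its gradients are evaluated at $(U_1,z+S_1)$. Estimating the last two terms by (3), (5) and (12), we get
$$|\partial_\xi f_{n+1}(u,z)|\le\mathbb E_u\big[\|\nabla_uf_n(U_1,z+S_1)\|\,\|J\xi-Av\|\big]+C_ve^{|z|}N_nw(u).\tag{13}$$

We use (13) twice, recalling that $|S_1|\le a$ and $N_n\le e^aN_{n+1}$. First, take $v=0$ and split according to whether $U_1\in K_\varepsilon$. Then (5) and (6) give
$$D_{n+1}\le CD_n(K_\varepsilon)+C\varepsilon D_n+C.$$
Second, for $u\in K_\varepsilon$ take $v$ from the finite set of Lemma 4. Cauchy–Schwarz and (5) give
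$$D_{n+1}(K_\varepsilon)\le C\varepsilon D_n+C_\varepsilon.$$
In both bounds, $C$ is independent of $\varepsilon\in(0,1)$. Hence $D_1\le C$ and
$$D_{n+2}\le C\varepsilon(D_n+D_{n+1})+C_\varepsilon.$$
Choose $\varepsilon$ with $C\varepsilon\le1/4$. Then $D_n\le\max(D_0,D_1,2C_\varepsilon)$ for all $n$. Taking $z=0$ finishes the proof. ∎

**Proof of Theorem 2.** Mollification changes $\varphi$ by at most $1$, so we may assume $\varphi\in C^1$. By (11) we may assume that $t=n$ is an integer. We show that, with $c>0$ independent of $n$ and $\varphi$,
$$cN_n\le\nu(Z_n)\le MN_n\qquad\text{for all }\nu\in\Lambda(\gamma,M).\tag{14}$$
The upper bound holds because $\eta\le\gamma$.

Let $K=K_\varepsilon$ with $\varepsilon=e^{-2a}/2$. By (11) and (6), $Z_n\le e^{2a}\max_KZ_n+\frac12N_nw$. Hence $Z_n(u_n)\ge\varepsilon N_n$ at some $u_n\in K$. By Proposition 5, $Z_n\ge\varepsilon N_n/2$ on an open ball $B(u_n,r)$, with $r>0$ independent of $n$ and $\varphi$.

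Let $K'=K_{1/(2M)}$, so that $\mathbb P_\nu(U_1\in K')\ge1/2$ by (6). The function $(u,u')\mapsto P_1(u,B(u',r))$ is positive by (B), and lower semicontinuous by (A) and Fatou's lemma. So it has a minimum $p>0$ on $K'\times K$. By (11),
$$\nu(Z_n)\ge e^{-4a}\nu(P_2Z_n)\ge e^{-4a}\cdot\frac p2\cdot\frac{\varepsilon N_n}2.\qquad∎$$

## 5. Proof of Theorem 1

**Step 1: the rate function.** In the notation of §4, let
$$\pi_n=\mathbb E_0[e^{\varphi(S_n)};\,U_n\in\cdot\,]/Z_n(0)$$
be the tilted law of $U_n$. By (4) and Jensen's inequality,
$$\pi_{n+1}(w)\le e^{2a}\pi_n(P_1w)\le e^{2a+1/4}\pi_n(w)^\rho.$$
Since $\pi_0(w)=1$, for all $n$ and all $1$-Lipschitz $\varphi$ we have
$$\pi_n\in\Lambda(\eta,M_*),\qquad M_*=e^{(2a+1/4)/(1-\rho)}.\tag{15}$$

For $y\in\mathbb R^d$ put $z_t(y)=\mathbb E_0e^{-|S_t-ty|}$, and take $\pi_n$ for $\varphi(z)=-|z-ny|$. The triangle inequality, the Markov property and Theorem 2 give
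$$z_{n+k}\Big(\frac{ny+ky'}{n+k}\Big)\ge z_n(y)\,\mathbb E_{\pi_n}e^{-|S_k-ky'|}\ge c\,z_n(y)z_k(y'),\tag{16}$$
with $c>0$ independent of $n,k,y,y'$.

Taking $y'=y$, we see that $cz_n(y)$ is supermultiplicative. By Fekete's lemma, $i_V(y)=-\lim n^{-1}\log z_n(y)$ exists, and it lies in $[0,a+|y|]$. Since $|\log z_t(y)-\log z_{\lfloor t\rfloor}(y)|\le a+|y|$, the limit also holds along real times. Theorem 2 now gives
$$\frac1t\log\mathbb E_\nu e^{-t|L_t(V)-y|}\longrightarrow-i_V(y)\qquad\text{uniformly in }\nu\in\Lambda.\tag{17}$$

The function $i_V$ is $1$-Lipschitz. By (16) with $k=n$ it is midpoint convex, and hence convex. Define
$$I(\sigma)=\sup\{i_V(\sigma(V)):\ d\ge1,\ V\in C_b^1(H;\mathbb R^d)\}.$$
This function is nonnegative, convex, lower semicontinuous, and independent of $\gamma$ and $M$.

**Step 2: the lower bound.** The indicator of any open subset of $H$ is an increasing limit of $C_b^1$ functions. Hence $C_b^1(H)$ generates the weak topology.

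Let $\sigma\in\mathcal O$ with $I(\sigma)<\infty$. After multiplying by a large constant, we can therefore find $V$ such that $|\mu(V)-\sigma(V)|\ge I(\sigma)+1$ for all $\mu\notin\mathcal O$. Then
$$\mathbb P_\nu(L_t\in\mathcal O)\ge\mathbb E_\nu e^{-t|L_t(V)-\sigma(V)|}-e^{-t(I(\sigma)+1)}.$$
By (17), the first term on the right is at least $e^{-t(I(\sigma)+o(1))}$, uniformly in $\nu$. This proves the lower bound.

**Step 3: the upper bound.** Given $\sigma$ and $\beta<I(\sigma)$, choose $V$ with $r:=i_V(\sigma(V))-\beta>0$. By Markov's inequality and (17),
$$\sup_{\nu\in\Lambda}\mathbb P_\nu(|L_t(V)-\sigma(V)|<r)\le e^{-t(\beta+o(1))}.$$
A finite covering gives the upper bound for compact sets.

The set $\mathcal K_R=\{\sigma:\sigma(\|\cdot\|_1^2)\le R\}$ is compact by the theorems of Rellich and Prokhorov. Iterating (4) gives $\mathbb E_\nu\exp(c_\eta\int_0^n\|U_s\|_1^2ds)\le Me^{n/4}$, so
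$$\sup_{\nu\in\Lambda}\mathbb P_\nu(L_t\notin\mathcal K_R)\le Me^{(t+1)/4-c_\eta Rt}.$$
Letting $R\to\infty$ extends the upper bound to closed sets. The lower bound for the complement of $\mathcal K_R$ shows that $\{I<c_\eta R-1/4\}\subset\mathcal K_R$. So $I$ is good, and (i) is proved.

**Step 4: proof of (iv).** For any choice of initial laws $\nu^t\in\Lambda$, the laws of $L_t$ under $\mathbb P_{\nu^t}$ satisfy the large deviation principle with rate $I$. For $V\in C_b(H)$, Varadhan's lemma [DZ, Theorem 4.3.1] gives
$$\frac1t\log\mathbb E_{\nu^t}e^{tL_t(V)}\longrightarrow Q(V):=\sup_\sigma\big(\sigma(V)-I(\sigma)\big).$$
The choice of $\nu^t$ was arbitrary, so the convergence is uniform over $\Lambda$. The formula shows that $Q$ is convex, is $1$-Lipschitz and satisfies $Q(V+c)=Q(V)+c$.

Extend $I$ by $+\infty$ to the finite signed measures, in duality with $C_b(H)$. The extension is convex and has compact level sets. The Fenchel–Moreau theorem [DZ, Lemma 4.5.8] then gives $I(\sigma)=\sup_V(\sigma(V)-Q(V))$.

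**Step 5: proof of (ii).** Since $I$ is good and $\inf I=0$ by (i), $I$ has a zero. We show that every zero is invariant, and that there is at most one invariant measure.

Let $f\in C_b(H)$, $s>0$ and $\bar f=\int_0^sP_rf\,dr$. Since $P_t\bar f-\bar f=\int_0^tP_r(P_sf-f)\,dr$, the process
$$\bar f(U_t)+\int_0^t(f-P_sf)(U_r)\,dr$$
is a martingale. Its increments over unit times are bounded. By Azuma's inequality, $\mathbb P_0(|L_n(f-P_sf)|>\varepsilon)$ decays exponentially for each $\varepsilon>0$. The lower bound then forces $I(\sigma)>0$ whenever $\sigma(f)\ne\sigma(P_sf)$. So every zero is invariant.

If there were two invariant measures, there would be two distinct ergodic ones, $\mu$ and $\mu'$. Choose $V\in C_b^1(H)$ with $\mu(V)=1$ and $\mu'(V)=0$. By Birkhoff's theorem there are $u,u'$ such that $S_t/t\to1$ $\mathbb P_u$-a.s. and $S_t/t\to0$ $\mathbb P_{u'}$-a.s. Apply Theorem 2 to $\delta_u$, $\delta_{u'}$ and $\varphi(z)=kz/t$ with $t\ge k$. Letting $t\to\infty$ gives $e^k\le C$ for every $k$, a contradiction.

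**Step 6: proof of (iii).** By (2), $\|\Phi_t(u,0)\|\le\rho^t\|u\|$. By (A), $\Phi$ is Lipschitz near $(0,0)$. So for small $r\le\varepsilon/2$ there is $r'>0$ such that $\|u\|\le r$ and $|\zeta|_\infty\le r'$ imply
$$\sup_{t\le1}\|\Phi_t(u,\zeta)\|\le\varepsilon,\qquad\|\Phi_1(u,\zeta)\|\le r.$$
Let $p=\mathbb P(\sup_{t\le1}|W_t|\le r')>0$, and let $\mathcal F$ be the closed set of measures supported in $\{\|u\|\le\varepsilon\}$. The Markov property gives $\mathbb P_0(L_n\in\mathcal F)\ge p^n$. By the upper bound, $I(\sigma_\varepsilon)<\infty$ for some $\sigma_\varepsilon\in\mathcal F$.

By (B), $\mu_*$ has full support. So $\sigma_\varepsilon\neq\mu_*$, and $I(\sigma_\varepsilon)>0$ by (ii). This completes the proof of Theorem 1. ∎

The large deviation principle for time averages, [WHZ, Corollary 2.5], follows by the contraction principle.

## 6. Supplement: multiplicative ergodicity

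Let $V\in C_b^1(H)$ and $P^V_t\psi(u)=\mathbb E_u[e^{S_t}\psi(U_t)]$. Let $X_\varkappa$ be the Banach space of continuous $\psi$ with finite norm $\sup|\psi|/w_\varkappa$.

**Theorem 6.** *There are $\lambda>0$, a continuous function $h>0$, and $\mu\in\mathcal P(H)$ of full support such that $\mu(h)=1$, $P_t^Vh=\lambda^th$ and $\mu P^V_t=\lambda^t\mu$ for all $t\geq0$. Moreover:*

*(a) For $0<\varkappa<\eta_1$ we have $\mu(w_\varkappa)<\infty$. For $\psi\in X_\varkappa$ we have $\lambda^{-t}P_t^V\psi\to\mu(\psi)h$ in $X_\eta$ for every $\eta>0$.*

*(b) $h(u)\le\sup_t\lambda^{-t}P^V_t1(u)\le C(1+\|u\|)^{4\operatorname{osc}V/\kappa}$.*

This contains [WHZ, Theorem 2.3]. The polynomial weight there is $1+\|u\|^{2m}$ with $m\ge16\operatorname{osc}V/\kappa$, so it dominates the bound in (b). The convergence statements there follow by restricting or integrating (a). For initial laws with only $2m$ moments, use (b) and dominated convergence. The uniqueness statements follow by inserting a competing eigenfunction or eigenmeasure into (a).

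*Proof.* Fix $\eta\le\eta_1/2$ and put $X=X_\eta$. By (4) and uniform integrability, $P_t^V$ maps $X_\varkappa$ to $X_{\rho^t\varkappa}$ for $\varkappa<\eta_1$, with norm bounded for $t\le1$.

*The eigenvalue.* Take $\varphi(z)=z$. Then $Z_{n+k}(0)=Z_n(0)\pi_n(Z_k)$. By (15) and Theorem 2, $\log Z_n(0)$ is additive up to a bounded error. Hence it equals $n\log\lambda+O(1)$ for some $\lambda$ with $\log\lambda\in[\inf V,\sup V]$.

Subtract $\log\lambda$ from $V$, so that $\lambda=1$ and $V\le\operatorname{osc}V$, and write $T_t=P_t^V$. By (14), $T_n1\le Cw$, and $\inf_nT_n1(u)>0$ for every $u$. Iterating $T_1w\le Cw^\rho\le w/2+C$ now gives $T_nw\le Cw$. So $(T_t)$ is a bounded semigroup on $X$.

*Compact orbits.* By (6),
$$\|T_1\psi\|_X\le e^a\big(\sup\nolimits_{K_\varepsilon}|\psi|+\varepsilon\|\psi\|_X\big).\tag{18}$$
For $\psi\in C_b^1$, the functions $T_n\psi$ are equicontinuous by Proposition 5. By Arzelà–Ascoli and (18), they form a relatively compact subset of $X$.

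By Stone–Weierstrass and a cut-off, any $\psi\in X$ can be approximated uniformly on $K_\varepsilon$ by $C_b^1$ functions of $X$-norm at most $\|\psi\|_X+1$. By (18), $T_1\psi$ then lies in the closure of $T_1C_b^1$. Hence every orbit $(T_n\psi)$ is relatively compact in $X$.

*Eigenvectors.* Let $h$ be a limit point in $X$ of the Cesàro means of $T_n1$. Then $h>0$ and $T_1h=h$.

The measures $w\cdot(\delta_0T_n)$ have bounded mass, and they are tight by (6). So a subsequence of the Cesàro means of $\delta_0T_n$ converges, against all of $X$, to a nonzero measure $\mu$. It satisfies $\mu(w)<\infty$ and $\mu T_1=\mu$, and it has full support by (B). Normalise so that $\mu(1)=\mu(h)=1$.

*Convergence.* Here we use a classical $L^1$ argument. Let $\psi\in X$ with $\mu(\psi)=0$, and let $f$ be a limit point of its orbit. Since $\mu(|T_n\psi|)$ is nonincreasing,
$$\mu(|T_1f|)=\mu(|f|)=\mu(T_1|f|).$$
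So $|T_1f|=T_1|f|$ at some point. By (B), $f$ does not change sign. As $\mu(f)=0$, we get $f=0$. Hence $T_n\psi\to\mu(\psi)h$ for all $\psi\in X$.

Since $T_sh$ is fixed by $T_1$, it equals $c(s)h$. The function $c$ is positive, multiplicative and bounded, and $c(1)=1$, so $c\equiv1$. The convergence therefore holds along real times. Applying it to $T_s\psi$ gives $\mu T_s=\mu$.

For $\varkappa<\eta_1$ and large $n$, $T_n$ maps $X_\varkappa$ into $X$. This gives $\mu(w_\varkappa)=\mu(T_nw_\varkappa)<\infty$ and the convergence for $\psi\in X_\varkappa$. The limits do not depend on $\eta$, so (a) follows.

*Growth.* By (4) and Jensen's inequality, $P_nw\le Cw^{\rho^n}$. For $t\ge n$ this gives
$$T_t1\le CT_nw\le Ce^{n\operatorname{osc}V}w^{\rho^n},$$
and the last bound on $T_t1$ is trivial for $t<n$. Taking $n=\lceil(4/\kappa)\log(1+\|u\|)\rceil$ gives (b). ∎
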